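# A short proof of the Grunau–Okabe theorems on Willmore obstacle problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grunau and Okabe proved that the clamped obstacle problem for symmetric elastic graphs has a minimiser below an explicit energy level, and has none if the obstacle is higher than $h^*=1.1890\ldots$. We prove the height bound by one first variation, one averaging step and one change of variables. The proof needs no separate regularity theory, strong maximum principle, or comparison with explicit elasticae. We also give short proofs of their three main existence theorems and of the optimality of $h^*$.

## 1. Results and previous work

Put
$$
g(t)=(1+t^2)^{-5/4},\qquad G(t)=\int_0^t g,\qquad c_0=2G(\infty),\qquad
h^*=\max_{y\in[0,\infty]}\frac{1+(1+y^2)^{-1/4}}{c_0-G(y)} .
$$

**Graphs.** An *obstacle* is a function $\psi\in C^0([0,1])$ with $\psi(x)=\psi(1-x)$, $\psi(0)<0$ and $\max\psi>0$. We minimise
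$$
W(v)=\int_0^1\frac{v''^2}{(1+v'^2)^{5/2}}\,dx
\quad\text{on}\quad
\mathcal M(\psi)=\{v\in H^2_0(0,1): v(x)=v(1-x),\ v\ge\psi\}.
$$
This set is nonempty, since it contains a large multiple of a suitable cut-off function.

**Theorem 1** ([GO1, Theorems 1.1 and 1.2]). *Let $\psi$ be an obstacle.*

*(a) If $\inf_{\mathcal M(\psi)}W<4c_0^2$, the infimum is attained.*

*(b) If the infimum is attained at $u$, then $0\le u<h^*$. In particular, $\psi<h^*$.*

**Surfaces of revolution.** Let $\alpha>0$, and let $\psi\in C^0([-1,1])$ be positive and even, with $\psi(\pm1)>\alpha$. Let $N_\alpha(\psi)$ be the set of even $v\in H^2(-1,1)$ with $0<v\le\psi$, $v(\pm1)=\alpha$ and $v'(\pm1)=0$. The Willmore energy of the surface with profile $v$ is
$$
E(v)=\frac\pi2\int_{-1}^1\left(\frac1{v\sqrt{1+v'^2}}-\frac{v''}{(1+v'^2)^{3/2}}\right)^2v\sqrt{1+v'^2}\,dx .
$$

**Theorem 2** ([GO1, Theorems 1.3 and 1.4]). *The infimum of $E$ on $N_\alpha(\psi)$ is attained if it is less than $4\pi$, or if it is less than $\pi\max_{0\le S\le\alpha}(\alpha-S)G(S)^2$.*

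### Previous work

For pinned ends, the graph problem was introduced by Dall'Acqua and Deckelnick [DD]. The case of symmetric cone obstacles was settled by Müller [Mü], Miura [Mi] and Yoshizawa [Y1]. For clamped ends, Theorems 1 and 2 are due to Grunau and Okabe [GO1], who state the height bound as $\psi\le h^*$. They later proved that $h^*$ is optimal [GO2]. See [Y2, §2] for a recent survey.

The difficult part of these theorems is the height bound, Theorem 1(b). The only earlier proof I know is the original one [GO1, §§2.1, 2.3, 2.4]. It has four stages:

1. A regularity theory gives $u\in W^{3,\infty}$ and $u'''\in BV$.
2. A strong maximum principle gives monotonicity of the curvature.
3. A nonlinear ODE argument in arclength compares this curvature with that of a free elastica.
4. The comparison is integrated twice, and the chord slope of the explicit elastica is maximised.

### What is new

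The main contribution is the proof of Theorem 1(b) in Section 3, which replaces all four stages. It works directly with an $H^2$ minimiser. A monotone quotient reduces the bound to a scalar integral inequality, and a fractional linear substitution proves that inequality by a pointwise comparison of integrands.

In Theorem 2, the arithmetic–geometric mean inequality replaces the hyperbolic elastic energy and the case distinction used in [GO1] for the threshold $4\pi$. The slope estimates for the other two energy thresholds were already short. They are those of [GO1], rewritten here so that all four theorems are proved in full.

The same notation also gives a short proof of an existence criterion with no energy hypothesis.

**Theorem 3.** *If an obstacle $\psi$ has Lipschitz constant less than $2h^*$, then $W$ attains its infimum on $\mathcal M(\psi)$. Consequently, $h^*$ cannot be lowered in Theorem 1(b).*

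The consequence is the optimality result of [GO2]. I rely on that paper's abstract and on the account in [Y2], and I claim no priority for Theorem 3.

Besides calculus and basic facts about Sobolev spaces on an interval, we use one textbook fact: *a distribution on an open interval whose derivative is nonpositive is a nonincreasing function.*

## 2. Notation

Let $I=(0,\frac12)$. A symmetric $v\in H^2_0(0,1)$ is determined by $v'|_I$, which can be any element of $H^1_0(I)$. With $w=G(v')\in H^1_0(I)$ we have
$$
W(v)=2\int_I w'^2\,dx. \tag{1}
$$
This substitution is standard; see [DG], which builds on Euler's work, and [DFLM].

Set $z=2h^*$. Since $tg(t)$ has the primitive $-2(1+t^2)^{-1/4}$,
$$
D(s,y):=\left(\int_y^\infty+\int_0^\infty\right)(t-s)g(t)\,dt
=2+2(1+y^2)^{-1/4}-s\,(c_0-G(y)).
$$
The definition of $h^*$ therefore says that
$$
D(s,y)\le0\ \text{ for all } y\in[0,\infty]\quad\Longleftrightarrow\quad s\ge z. \tag{2}
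$$

## 3. The height bound: proof of Theorem 1(b)

Let $u$ be a minimiser. On $I$ write $q=u'$ and $w=G(q)$, so that $w'=g(q)q'$.

**Step 1: the first variation.** Let $\eta\in C_c^\infty(I)$ be such that $\varphi(x)=\int_0^x\eta$ is nonnegative. Extend $\varphi$ symmetrically to $[0,1]$. Then $u+\varepsilon\varphi\in\mathcal M(\psi)$ for $\varepsilon\ge0$. Differentiating (1) at $\varepsilon=0$ gives
$$
\Lambda(\eta):=\int_I w'\,\big(g(q)\eta\big)'\,dx\ \ge0 .
$$
This applies to every $\eta\ge0$, and also to $\eta=\varphi'$ whenever $0\le\varphi\in C_c^\infty(I)$. So the distribution $\Lambda$ satisfies $\Lambda\ge0$ and $\Lambda'\le0$. It is therefore a *nonnegative, nonincreasing* function $\lambda$ on $I$.

Since $\lambda$ is locally bounded, the identity $\Lambda(\eta)=\int_I\lambda\eta$ extends by mollification to compactly supported $\eta\in H^1(I)$. Taking $\eta=\zeta/g(q)$ with $\zeta\in C_c^\infty(I)$ gives
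$$
w''=-\lambda/g(q). \tag{3}
$$
Thus $w$ is concave, $w'$ is locally Lipschitz, and $q\in C^1(I)$. Multiplying (3) by $2w'$ gives
$$
(w'^2)'=-2\lambda q'\quad\text{a.e. in } I. \tag{4}
$$

As $w$ is concave and vanishes at both ends of $I$, we have $q\ge0$. Hence $0\le u\le u(\frac12)=\int_Iq$, and it remains to prove
$$
\int_I(q-z)\,dx<0 .
$$
Let $p=\max q$. If $p\le z$, this is clear because $q(0)=0$. Assume from now on that $p>z$.

**Step 2: averaging.** The maximum $p$ is attained at only one point $a\in I$. Otherwise the concave function $w$ would equal $G(p)$ on an interval. Then $\lambda$ would vanish on that interval, hence everywhere to its right, and (3) would give $w(\frac12)=G(p)\ne0$.

By concavity of $w$, it follows that $q'>0$ on $(0,a)$ and $q'<0$ on $(a,\frac12)$. For $x\in I\setminus\{a\}$ put
$$
k(x)=\frac{|w'(x)|}{\sqrt{p-q(x)}}>0 .
$$
By (4) and $w'(a)=0$,
$$
k(x)^2=\frac{\int_x^a2\lambda\,q'}{\int_x^a q'} .
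$$
This is the mean of $2\lambda$, with weight $|q'|$, over the interval between $x$ and $a$. When $x$ increases, neither endpoint of this interval moves to the left. Since $\lambda$ is nonincreasing, *$k$ is nonincreasing* on $I\setminus\{a\}$.

Let $b<a<c$ be the two points of $I$ where $q=z$. On $(0,b)$ we have $q<z$. On $(b,c)$ we have $q>z$ and $k\ge k(c)$. On $(c,\frac12)$ we have $q<z$ and $k\le k(c)$. Therefore
$$
k(c)\int_I(q-z)\,dx<\int_b^{1/2}(q-z)\,k\,dx
=\left(\int_z^p+\int_0^p\right)\frac{(s-z)\,g(s)}{\sqrt{p-s}}\,ds=:J. \tag{5}
$$
For the equality we used $|w'|=g(q)|q'|$ and substituted $s=q(x)$ on $(b,a)$ and on $(a,\frac12)$. It now suffices to show that $J\le0$.

**Step 3: sending the maximal slope to infinity.** Substitute
$$
t=rs,\qquad\text{where } r=\frac{p-z}{p-s}.
$$
The map $s\mapsto t$ is an increasing bijection from $[0,p)$ to $[0,\infty)$ that fixes $z$. We have
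$$
t-z=\frac{p\,(s-z)}{p-s},\qquad dt=\frac{p\,(p-z)}{(p-s)^2}\,ds,\qquad
(r^2+t^2)^{-5/4}=\Big(\frac{p-s}{p-z}\Big)^{5/2}g(s).
$$
Multiplying these three identities and integrating gives
$$
\frac{p^2}{(p-z)^{3/2}}\,J=\left(\int_z^\infty+\int_0^\infty\right)\frac{t-z}{(r^2+t^2)^{5/4}}\,dt .
$$
Now $r>1$ where $t>z$, and $0<r<1$ where $t<z$. In both cases, replacing $r$ by $1$ increases the integrand. So the right side is at most $D(z,z)$, which is nonpositive by (2). Thus $J\le0$, and (5) completes the proof. ∎

**Remarks.** Minimality was used only through $W'(u)\varphi\ge0$ for symmetric $0\le\varphi\in C_c^\infty(0,1)$. So $0\le u<h^*$ holds for every symmetric weak supersolution $u\in H^2_0(0,1)$ of the elastica equation.

Equation (3) is an integrated version of the known divergence form of the elastica operator; see [DG], [Mü] and [GO1, §2.4]. Integrals with the kernel $g(s)/\sqrt{p-s}$ also occur in the study of cone obstacles with pinned ends [Mü, Y1].

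## 4. Existence: proofs of Theorems 1(a) and 2

For $v\in N_\alpha(\psi)$ put $w=G(v')$ and $\sigma=v'/\sqrt{1+v'^2}$. Both vanish at $0$ and $\pm1$. When the square in $E$ is expanded, the mixed term of the integrand is $-2\sigma'$, which integrates to zero. Hence
$$
E(v)=\pi\int_0^1\left(v\,w'^2+\frac1{v\sqrt{1+v'^2}}\right)dx. \tag{6}
$$

**Lemma (direct method).** *In either problem, the infimum is attained if some minimising sequence satisfies $|v_j'|\le K$ for a constant $K$.*

*Proof.* The boundary values and the slope bound make $(v_j)$ uniformly bounded. In the surface problem, $(v_j)$ is also bounded away from zero, because (6) gives
$$
\Big|\log\frac{v_j(x)}\alpha\Big|\le\int_0^1\frac K{v_j}\le\frac{K\sqrt{1+K^2}}\pi\,E(v_j).
$$
Both energies have the form $\int\big(A(v,v')v''\big)^2+B(v,v')$. Here $A>0$ and $B\ge0$ are continuous on a compact set containing all values of $(v_j,v_j')$. So $(v_j)$ is bounded in $H^2$, and a subsequence converges weakly in $H^2$ and strongly in $C^1$ to an admissible $u$.

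Along this subsequence, $A(v_j,v_j')v_j''\rightharpoonup A(u,u')u''$ in $L^2$, and $B(v_j,v_j')\to B(u,u')$ uniformly. By weak lower semicontinuity of the $L^2$ norm, $u$ is a minimiser. ∎

**Proof of Theorem 1(a).** For $v\in\mathcal M(\psi)$, the function $w=G(v')$ vanishes at both ends of $I$. By Cauchy–Schwarz and (1),
$$
G(\max|v'|)=\max_{\bar I}|w|\le\frac12\int_I|w'|\le\frac14\sqrt{W(v)} .
$$
Along a minimising sequence, the right side tends to a limit less than $c_0/2=G(\infty)$. The slopes are therefore bounded, and the Lemma applies. ∎

**Proof of Theorem 2.** The product of the two summands in the integrand of (6) is $\sigma'^2$. By the arithmetic–geometric mean inequality,
$$
E(v)\ge2\pi\int_0^1|\sigma'|\ge4\pi\max|\sigma| .
$$
If $\inf E<4\pi$, then $\max|\sigma|$ stays away from $1$ along a minimising sequence, so the slopes are bounded.

Suppose instead that $\inf E<\pi(\alpha-S)G(S)^2$ for some $S\in(0,\alpha)$. If $\max|v'|\ge S$, let $x_0$ be the last point of $[0,1]$ with $|v'(x_0)|=S$. On $[x_0,1]$ we have $|v'|\le S$, and hence $v\ge\alpha-S$. By (6) and Cauchy–Schwarz,
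$$
E(v)\ge\pi(\alpha-S)\int_{x_0}^1w'^2\ge\pi(\alpha-S)G(S)^2 .
$$
So a minimising sequence eventually satisfies $|v_j'|<S$. In both cases the Lemma applies. ∎

## 5. Optimality: proof of Theorem 3

This section is not needed for Theorems 1 and 2.

Let $\psi$ be $s$-Lipschitz with $0<s<z$. By (2), $D(s,y)>0$ for some $y$. Since $(t-s)g(t)$ has the sign of $t-s$, we have $D(s,s)\ge D(s,y)>0$. So we can fix a finite $P>s$ with
$$
\left(\int_s^P+\int_0^P\right)(t-s)g(t)\,dt\ge0. \tag{7}
$$
By the Lemma, it suffices to replace each $v\in\mathcal M(\psi)$ by some $\tilde v\in\mathcal M(\psi)$ with $|\tilde v'|\le P$ and $W(\tilde v)\le W(v)$. We work on $I$ and extend symmetrically.

Replacing $v'$ by $|v'|$ on $I$ preserves the energy and does not lower $v$. So assume $v'\ge0$ on $I$. If $\max v'\le P$, take $\tilde v=v$.

Otherwise let $b$ be the first point where $v'=s$. On $[b,\frac12]$, the function $w=G(v')$ starts at $G(s)$, reaches $G(P)$ and ends at $0$. Hence
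$$
\int_b^{1/2}|w'|\ge L:=2G(P)-G(s).
$$
Put $m=L/(\frac12-b)$. Let $\tilde w=w$ on $[0,b]$. On $[b,\frac12]$, let $\tilde w$ rise from $G(s)$ to $G(P)$ with slope $m$, and then fall to $0$ with slope $-m$. Set $\tilde v(x)=\int_0^xG^{-1}(\tilde w)$. Then $0\le\tilde v'\le P$ on $I$. By Cauchy–Schwarz,
$$
\int_b^{1/2}\tilde w'^2=\frac{L^2}{\frac12-b}\le\int_b^{1/2}w'^2,
$$
so $W(\tilde v)\le W(v)$.

It remains to check that $\tilde v\ge\psi$ on $[b,\frac12]$. The function $f(x)=\tilde v(x)-v(b)-s(x-b)$ vanishes at $b$, first increases and then decreases. The substitution $t=\tilde v'(x)$, for which $m\,dx=g(t)\,|dt|$, shows that $mf(\frac12)$ equals the left side of (7). Hence $f\ge0$ on $[b,\frac12]$, and there
$$
\tilde v(x)\ge v(b)+s(x-b)\ge\psi(b)+s(x-b)\ge\psi(x).
$$
This proves existence.

Finally, given $0<h<h^*$, choose $s$ with $2h<s<2h^*$. The cone $\psi(x)=h-s|x-\frac12|$ is an obstacle of height $h$, and it admits a minimiser. So $h^*$ cannot be lowered. ∎

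The constant $2h^*$ in Theorem 3 cannot be raised either. For $s>2h^*$, the cone $h^*-s|x-\frac12|$ is an obstacle, and by Theorem 1(b) it admits no minimiser.
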